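\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\inW}{\in_{\W}}
\newcommand{\eqW}{=_{\W}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\dand}{\mathbin{\dot\wedge}}
\newcommand{\dimp}{\mathbin{\dot\rightarrow}}
\newcommand{\dall}{\dot\forall}
\newcommand{\dex}{\dot\exists}
\DeclareMathOperator{\rk}{rk}

\title{Tripos Models of Set Theory without Realizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
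\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Maschio and Miquel: the topos built from a
$\Set$-based tripos contains a model of $\mathbf{IZF}$, and of $\mathbf{ZF}$ in the classical case,
whenever the set of truth values is smaller than some strongly inaccessible cardinal. The model is
theirs, but we verify it directly in the first-order logic of an arbitrary tripos, with no realizers
and without representing the tripos by an implicative algebra. The main step is a principle of
well-founded induction, which follows in a few lines from the argument of L\"ob's theorem.
\end{abstract}

\section{Introduction}

Boolean-valued models \cite{Bell}, intuitionistic realizability models \cite{McCarty} and classical
realizability models \cite{Krivine,Matthews} of set theory share a common pattern: a set is described
by a \emph{name}, which attaches truth values to earlier names. Triposes, due to Hyland, Johnstone and
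Pitts \cite{HJP}, provide a notion of truth value wide enough for all three, and so do Miquel's
implicative algebras \cite{Miq1}.

Maschio and Miquel \cite{MM}, extending \cite{Maschio}, proved that the names over an implicative
algebra form a model of $\mathbf{IZF}$, and of $\mathbf{ZF}$ if the algebra is classical. Cutting the
hierarchy at an inaccessible cardinal, they obtained a model inside the associated topos. Their proof
encodes the $\lambda$-calculus in the algebra and supplies realizers for the laws of equality and for
each axiom. It uses three fixed-point realizers, each checked by transfinite induction, and it treats
Infinity by computing with Church numerals. To reach all $\Set$-based triposes it then invokes the
theorem that each of them is implicative \cite{Miq2}.

Algebraic set theory offers a different route. There one constructs a class of small maps in the
topos, verifies its axioms, and applies the existence theorem of Joyal and Moerdijk \cite{JM}. This has
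been carried out for several realizability toposes, see e.g.\ \cite{KvO,MS}.

Here we prove the results of \cite{MM} on the existence of models, for the same structure and under
the same hypothesis, by first-order reasoning in an arbitrary tripos. The obstacle to such a proof is
that validity in a tripos cannot be checked point by point, so that transfinite induction in the
metatheory does not directly yield induction in the tripos. Transfinite \emph{recursion}, however, can
be used to define predicates. One such definition provides the diagonal formula in the proof of L\"ob's
theorem \cite{Lob}, and L\"ob's argument then gives induction (Lemma~\ref{induction}). This replaces all
the fixed-point realizers. The set existence axioms, Infinity included, are all witnessed by one
construction, which collects into a set the elements of a stage of the hierarchy that satisfy a given
formula (Lemma~\ref{sets}).

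Several ingredients are borrowed. The model, and the counting argument behind Collection, are those of
\cite{MM}. The use of an auxiliary non-extensional membership goes back to Friedman \cite{Friedman} and
Krivine \cite{Krivine}, and the derivation of the axioms from facts about stages is in the tradition of
Boolos \cite{Boolos} and Scott \cite{Scott}. L\"ob's argument is also familiar as the typing of a
fixed-point combinator by a guarded recursive type \cite{Nakano,GCTT}. Our contribution is the
observation that this argument is available in every tripos, and the proof that results from it.

We take for granted three standard facts, all of which are also used in \cite{MM} and none of which
concerns set theory or induction: the soundness of the logic of a tripos (Section~\ref{s:tripos}), the
description of the tripos of an implicative algebra (Section~\ref{s:implicative}), and the description of
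subobjects in the topos of a tripos (Section~\ref{s:topos}). The model is verified in
Section~\ref{s:model}, and the main theorem is stated in the last section. The metatheory is
$\mathbf{ZFC}$.

\section{The theories $\mathbf{IZF}$ and $\mathbf{ZF}$}

We use the same axioms as \cite{MM}. The language has the relation symbols $=$ and $\in$, and bounded
quantifiers and $\subseteq$ are the usual abbreviations. The theory $\mathbf{IZF}$ consists of the
universal closures of the following formulas, over intuitionistic logic with equality. In the schemes,
$\varphi$ may contain parameters.
\begin{description}
\item[Ext)] $x\subseteq y\wedge y\subseteq x\to x=y$.
\item[Pair)] $\exists u\,(x\in u\wedge y\in u)$.
\item[Union)] $\exists u\,\forall y\in x\,\forall z\in y\,(z\in u)$.
\item[Pow)] $\exists u\,\forall y\,(y\subseteq x\to y\in u)$.
\item[Inf)] $\exists u\,\bigl((\exists x\in u\,\forall y\in x\,\bot)\wedge
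  \forall x\in u\,\exists y\in u\,(x\subseteq y\wedge x\in y\wedge\forall z\in y\,(z\in x\vee z=x))\bigr)$.
\item[Sep)] $\exists u\,\forall z\,(z\in u\leftrightarrow z\in x\wedge\varphi(z))$, with $u$ not free in $\varphi$.
\item[Col)] $(\forall x\in y\,\exists z\,\varphi(x,z))\to\exists u\,\forall x\in y\,\exists z\in u\,\varphi(x,z)$,
  with $u$ not free in $\varphi$.
\item[$\in$-Ind)] $\forall x\,((\forall y\in x\,\varphi(y))\to\varphi(x))\to\forall x\,\varphi(x)$.
\end{description}
Adding the law of excluded middle gives $\mathbf{ZF}$.

\section{Triposes and their logic}\label{s:tripos}

A ($\Set$-based) \emph{tripos} \cite{HJP} is a functor $\Pp$ from $\Set^{op}$ to Heyting algebras such that
\begin{enumerate}
\item for every function $f$, the map $f^*:=\Pp(f)$ has a left adjoint $\exists_f$ and a right adjoint
  $\forall_f$, and these satisfy the Beck--Chevalley condition for pullback squares;
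\item there are a set $A$ of \emph{truth values} and a \emph{generic predicate} $\T\in\Pp(A)$ such that
  every $\varphi\in\Pp(I)$ equals $f^*\T$ for some $f:I\to A$. We call such an $f$ a \emph{code} of $\varphi$.
\end{enumerate}
Since $f^*$ preserves implication, the Frobenius law
$\exists_f(\varphi\wedge f^*\psi)=\exists_f\varphi\wedge\psi$ holds. We call $\Pp$ \emph{Boolean} if every
$\Pp(I)$ is a Boolean algebra.

A tripos interprets the many-sorted first-order language which has all sets as sorts, all functions as
function symbols, and the elements of $\Pp(I_1\times\dots\times I_n)$ as relation symbols. Equality on
$I$ is $\exists_\Delta\top$, where $\Delta:I\to I\times I$ is the diagonal. A formula whose free variables
range over $I$ denotes an element of $\Pp(I)$, and it is \emph{valid} if that element is $\top$. The
soundness theorem \cite{HJP,Pitts,vO} states that validity is closed under intuitionistic deduction with
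equality, and under classical deduction if $\Pp$ is Boolean. By (ii), every formula $\varphi(i)$ is
equivalent to $\T(f(i))$ for some function $f$.

For a subset $S\subseteq I$ with inclusion $j$, put $[S]:=\exists_j\top\in\Pp(I)$. If $\theta(i)$ is a
statement of the metatheory, we write $[\theta(i)]$ for the atomic formula denoting
$[\{i\mid\theta(i)\}]$. In particular $[i=i']$ is the equality of the tripos, and in this case we omit the
brackets. The next lemma is the known fact that the constant objects functor of a tripos over $\Set$ is
regular (see e.g.\ \cite{FS}).

\begin{lemma}[Transfer]\label{transfer}
Let $H$ and $C$ be formulas built from $\top$ and bracketed statements by $\wedge$ and $\exists$. If
$H\to C$ is true for all values of its variables once the brackets are erased, then it is valid.
\end{lemma}

\begin{proof}
Beck--Chevalley gives $f^*[S]=[f^{-1}(S)]$, and together with Frobenius it gives
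$[S]\wedge[S']=\exists_jj^*[S']=[S\cap S']$. A surjection $q$ has a section $s$, so
$\top=\exists_q\exists_s\top\le\exists_q\top$; applying this to $S\to f(S)$ we get
$\exists_f[S]=[f(S)]$. Thus $H$ and $C$ denote $[S]$ and $[S']$, where $S$ and $S'$ are the sets they define
in the metatheory. The inclusion of $S$ factors through that of $S'$, so $[S]\le[S']$.
\end{proof}

In order to define predicates by recursion we need logical operations on codes, as in \cite{HJP}. Choose
codes ${\dand},{\dimp}:A\times A\to A$ and $\dall,\dex:\mathcal P(A)\to A$ of the four formulas
\begin{equation}\label{ops}
\T(a)\wedge\T(b),\qquad \T(a)\to\T(b),\qquad
\forall a\,([a\in U]\to\T(a)),\qquad \exists a\,([a\in U]\wedge\T(a)).
\end{equation}
If $U(i)=\{f(x,i)\mid\theta(x,i)\}$, where $x$ varies and $i$ is a parameter, then transfer gives
$[a\in U(i)]\leftrightarrow\exists x\,([\theta(x,i)]\wedge a=f(x,i))$. Hence the following are valid:
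\begin{equation}\label{quant}
\begin{aligned}
\T\bigl(\dall\{f(x,i)\mid\theta(x,i)\}\bigr)&\;\leftrightarrow\;\forall x\,\bigl([\theta(x,i)]\to\T(f(x,i))\bigr),\\
\T\bigl(\dex\{f(x,i)\mid\theta(x,i)\}\bigr)&\;\leftrightarrow\;\exists x\,\bigl([\theta(x,i)]\wedge\T(f(x,i))\bigr).
\end{aligned}
\end{equation}

\begin{lemma}[Induction]\label{induction}
Let $\prec$ be a transitive well-founded relation on a set $X$, and write $\Box\psi(x)$ for
$\forall y\,([y\prec x]\to\psi(y))$. For every formula $\varphi(x)$, possibly with parameters, the formula
\[
\forall x\,(\Box\varphi(x)\to\varphi(x))\to\forall x\,\varphi(x)
\]
is valid.
\end{lemma}

\begin{proof}
Let $f(x,i)$ be a code of $\varphi$, where $i$ lists the parameters. By recursion on $\prec$ in the
metatheory, define
\[
d(x,i):=\bigl(\dall\{d(y,i)\mid y\prec x\}\bigr)\dimp f(x,i),
\]
and let $\delta(x)$ be the formula $\T(d(x,i))$. By \eqref{quant},
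$\delta(x)\leftrightarrow(\Box\delta(x)\to\varphi(x))$ is valid.

We now argue in the tripos, assuming $\forall x\,(\Box\varphi(x)\to\varphi(x))$. Suppose $\Box\delta(x)$. If
$[y\prec x]$, then $\delta(y)$, and also $\Box\delta(y)$ because the transitivity of $\prec$ transfers; hence
$\varphi(y)$. This shows $\Box\varphi(x)$, and so $\varphi(x)$. We have proved $\Box\delta(x)\to\varphi(x)$,
that is $\delta(x)$, for every $x$. But then $\Box\delta(x)$ holds for every $x$, and therefore so does
$\varphi(x)$.
\end{proof}

\begin{remark}
Transfer does not extend to disjunction. In the tripos of Kleene realizability, the formula
$[n=0]\vee[n\ne0]$ with $n$ ranging over $\omega$ is not valid, although each of its instances is. For this
reason, when arguing in the tripos, we import facts from the metatheory only through
Lemmas~\ref{transfer} and~\ref{induction}.
\end{remark}

\section{Tripos models of $\mathbf{(I)ZF}$}\label{s:model}

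Fix a tripos $\Pp$ and a strongly inaccessible cardinal $\kappa>|A|$. Let $\mathsf{Part}(X,A)$ be the set of
partial functions from $X$ to $A$, regarded as sets of pairs, and put
\[
W_\alpha:=\bigcup_{\beta<\alpha}\mathsf{Part}(W_\beta,A),\qquad \W:=W_\kappa .
\]
From now on $t,u,w,x,y,z$ range over $\W$, and $\alpha,\beta$ over $\kappa$. The \emph{rank} $\rk x$ is the
least $\beta$ with $x\in\mathsf{Part}(W_\beta,A)$. Thus $x\in W_\alpha$ if and only if $\rk x<\alpha$, and
$(t,a)\in x$ implies $\rk t<\rk x$. Since $\kappa$ is inaccessible, $|W_\alpha|<\kappa$ for all
$\alpha<\kappa$.

Following \cite{MM}, define $m,e:\W\times\W\to A$ by
\begin{align*}
m(x,y)&:=\dex\{a\dand e(t,x)\mid(t,a)\in y\},\\
e(x,y)&:=\bigl(\dall\{a\dimp m(t,y)\mid(t,a)\in x\}\bigr)\dand\bigl(\dall\{a\dimp m(t,x)\mid(t,a)\in y\}\bigr).
\end{align*}
Substituting the first line into the second gives a definition of $e$ by recursion on
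$\max(\rk x,\rk y)$. We introduce three predicates:
\[
x\inW y:\equiv\T(m(x,y)),\qquad x\eqW y:\equiv\T(e(x,y)),\qquad
t\eps x:\equiv\exists a\,([(t,a)\in x]\wedge\T(a)).
\]
By \eqref{quant}, applied to the pair of variables $(t,a)$, they satisfy
\begin{align}
x\inW y&\;\leftrightarrow\;\exists t\eps y\,(t\eqW x),\label{mem}\\
x\eqW y&\;\leftrightarrow\;\forall t\eps x\,(t\inW y)\wedge\forall t\eps y\,(t\inW x).\label{eq}
\end{align}
A formula of set theory is read as a formula of the tripos by letting its variables range over $\W$ and
replacing $\in$ and $=$ by $\inW$ and $\eqW$. We call the resulting formulas \emph{set-theoretic}.

\subsection{Preliminary lemmas}

\begin{lemma}\label{names}
The following are valid, for any formula $\varphi$ of the tripos, possibly with parameters:
\begin{enumerate}
\item $t\eps x\to[\rk t<\rk x]$;
\item $\forall x\,((\forall t\eps x\,\varphi(t))\to\varphi(x))\to\forall x\,\varphi(x)$;
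\item $\forall\alpha\,\exists y\,\bigl([\rk y\le\alpha]\wedge
  \forall t\,(t\eps y\leftrightarrow[\rk t<\alpha]\wedge\varphi(t))\bigr)$;
\item $\forall\alpha\,\exists\beta\,\forall x\,\bigl([\rk x<\alpha]\wedge\exists z\,\varphi(x,z)\to
  \exists z\,([\rk z<\beta]\wedge\varphi(x,z))\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) holds by transfer, and (ii) follows from (i) and Lemma~\ref{induction} for the relation
$\rk t<\rk x$. For the other two, let $f$ be a code of $\varphi$ and let $i$ list the parameters.

(iii) The name $y(\alpha,i):=\{(t,f(t,i))\mid t\in W_\alpha\}$ is a witness, since transfer gives
$[\rk y(\alpha,i)\le\alpha]$ and
\[
[(t,a)\in y(\alpha,i)]\;\leftrightarrow\;[\rk t<\alpha]\wedge a=f(t,i).
\]

(iv) For fixed $\alpha$ and $i$, the pairs $(x,f(x,z,i))$ with $x\in W_\alpha$ and $z\in\W$ lie in
$W_\alpha\times A$, so there are fewer than $\kappa$ of them. As $\kappa$ is regular, there is a least
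$\beta(\alpha,i)<\kappa$ such that each of them is obtained from some $z$ of rank below $\beta(\alpha,i)$. By
transfer,
\[
[\rk x<\alpha]\to\exists z'\,\bigl([\rk z'<\beta(\alpha,i)]\wedge f(x,z',i)=f(x,z,i)\bigr)
\]
is valid. For such a $z'$, the formula $\varphi(x,z)$ implies $\varphi(x,z')$.
\end{proof}

All the remaining arguments of this section take place in the logic of the tripos. We refer to
Lemma~\ref{names}(ii) as \emph{$\varepsilon$-induction}.

\begin{lemma}\label{equality}
It is valid that $\eqW$ is an equivalence relation, that $t\eps x$ implies $t\inW x$, and that
$x\eqW y\wedge\varphi(x)$ implies $\varphi(y)$, for each set-theoretic formula $\varphi$.
\end{lemma}

\begin{proof}
Symmetry is immediate from \eqref{eq}. If $t\eqW t$ for all $t\eps x$, then $t\inW x$ for all $t\eps x$ by
\eqref{mem}, and so $x\eqW x$ by \eqref{eq}. By $\varepsilon$-induction $\eqW$ is reflexive, and hence
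$t\eps x$ implies $t\inW x$.

We prove $\forall x\,\forall z\,(x\eqW y\wedge y\eqW z\to x\eqW z)$ by $\varepsilon$-induction on $y$. Suppose
$x\eqW y\eqW z$ and $t\eps x$. By \eqref{eq} and \eqref{mem} there is $u\eps y$ with $u\eqW t$, and then
$w\eps z$ with $w\eqW u$. The induction hypothesis at $u$ gives $w\eqW t$, so $t\inW z$. By symmetry,
$t\eps z$ implies $t\inW x$ as well. Thus $x\eqW z$.

By \eqref{mem} and transitivity, $\inW$ respects $\eqW$ on the left. If $x\inW y$ and $y\eqW z$, take
$t\eps y$ with $t\eqW x$; then $t\inW z$ by \eqref{eq}, and so $x\inW z$. This proves the last claim for
atomic formulas, and the general case follows by induction on $\varphi$.
\end{proof}

The \emph{stages} of the model are the predicates
\[
V_\alpha(z):\equiv\exists t\,([\rk t<\alpha]\wedge t\eqW z).
\]
They respect $\eqW$ by transitivity, and $[\rk z<\alpha]$ implies $V_\alpha(z)$ by reflexivity. By transfer
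they are increasing: $[\alpha\le\beta]$ and $V_\alpha(z)$ imply $V_\beta(z)$.

\begin{lemma}\label{sets}
The following are valid, for any set-theoretic formula $\varphi$, possibly with parameters:
\begin{enumerate}
\item $z\inW x\to V_{\rk x}(z)$;
\item $z\inW x\wedge V_\alpha(x)\to V_\alpha(z)$;
\item $\forall\alpha\,\exists y\,\bigl(V_{\alpha+1}(y)\wedge
  \forall z\,(z\inW y\leftrightarrow V_\alpha(z)\wedge\varphi(z))\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from \eqref{mem} and Lemma~\ref{names}(i). For (ii), take $t\eqW x$ with $[\rk t<\alpha]$.
Then $z\inW t$, so $V_{\rk t}(z)$ by (i), and hence $V_\alpha(z)$. For (iii), take $y$ as in
Lemma~\ref{names}(iii). Then $V_{\alpha+1}(y)$, and by \eqref{mem} the formula $z\inW y$ is equivalent to
$\exists t\,([\rk t<\alpha]\wedge\varphi(t)\wedge t\eqW z)$. Since $\varphi$ respects $\eqW$, this is
equivalent to $V_\alpha(z)\wedge\varphi(z)$.
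\end{proof}

We write $\{z\mid\varphi(z)\}_\alpha$ for a set $y$ as in (iii), and $v_\alpha$ for
$\{z\mid z\eqW z\}_\alpha$. The members of $v_\alpha$ are thus exactly the $z$ with $V_\alpha(z)$.

\subsection{Verification of the axioms}

In this subsection the word ``member'' and the symbol $\subseteq$ refer to $\inW$.

\subsubsection{Extensionality}
Suppose $x\subseteq y$ and $y\subseteq x$. If $t\eps x$ then $t\inW x$, so $t\inW y$; likewise $t\eps y$
implies $t\inW x$. Hence $x\eqW y$ by \eqref{eq}.

\subsubsection{Pair}
Both $x$ and $y$ are members of $v_\alpha$ for $\alpha=\max(\rk x,\rk y)+1$.

\subsubsection{Union}
If $z\inW y\inW x$, then $z\inW v_{\rk x}$ by Lemma~\ref{sets}(i) and (ii).

\subsubsection{Powerset}
Let $\alpha=\rk x$ and $y\subseteq x$. By Lemma~\ref{sets}(i), every member of $y$ satisfies $V_\alpha$. So
$y\eqW\{z\mid z\inW y\}_\alpha$ by Extensionality, and therefore $y\inW v_{\alpha+1}$.

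\subsubsection{Infinity}
The witness is $v_\omega$. The set $\{z\mid\bot\}_0$ has no members and satisfies $V_1$, so it is a member of
$v_\omega$. Given $x\inW v_\omega$, take $t\eqW x$ with $[\rk t<\omega]$ and put $\alpha=\rk t+1$. Then $x$
satisfies $V_\alpha$, and so do its members by Lemma~\ref{sets}(ii). Hence the members of
\[
y:=\{z\mid z\inW x\vee z\eqW x\}_\alpha
\]
are exactly the $z$ with $z\inW x\vee z\eqW x$. Moreover $V_{\alpha+1}(y)$, and $[\alpha+1\le\omega]$ follows
from $[\rk t<\omega]$ by transfer. Thus $y\inW v_\omega$.

\subsubsection{Separation}
By Lemma~\ref{sets}(i), the set $\{z\mid z\inW x\wedge\varphi(z)\}_{\rk x}$ is a witness.

\subsubsection{$\in$-Induction}
By \eqref{mem} and Lemma~\ref{equality}, $\forall t\eps x\,\varphi(t)$ implies $\forall y\inW x\,\varphi(y)$.
So the premise of $\in$-induction implies that of $\varepsilon$-induction.

\subsubsection{Collection}
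Suppose $\forall x\inW y\,\exists z\,\varphi(x,z)$, and let $\beta$ be given by Lemma~\ref{names}(iv) for
$\alpha=\rk y$. If $x\inW y$, there is $t\eqW x$ with $[\rk t<\alpha]$ by Lemma~\ref{sets}(i). Then
$\exists z\,\varphi(t,z)$, so $\varphi(t,z)$ holds for some $z$ with $[\rk z<\beta]$. For this $z$ we have
$z\inW v_\beta$ and $\varphi(x,z)$. Hence $v_\beta$ is a witness.

\medskip
Together with soundness and Lemma~\ref{equality}, these verifications prove the following.

\begin{proposition}\label{model}
Every theorem of $\mathbf{IZF}$ is valid in $(\W,\eqW,\inW)$. If $\Pp$ is Boolean, so is every theorem of
$\mathbf{ZF}$.
\end{proposition}

\section{Relationship with implicative models of set theory}\label{s:implicative}

We now check that the implicative models of \cite{MM} are instances of the structure just studied.

An \emph{implicative algebra} $\mathbb A=(A,\le,\to,\Sigma)$ is a complete lattice with a binary operation
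$\to$, antitone in its first argument and preserving all meets in its second, together with a subset
$\Sigma$. This subset is upward closed, is closed under modus ponens, and contains
$\bigwedge_{a,b}(a\to b\to a)$ and $\bigwedge_{a,b,c}((a\to b\to c)\to(a\to b)\to a\to c)$. The algebra is
\emph{classical} if $\Sigma$ also contains $\bigwedge_{a,b}(((a\to b)\to a)\to a)$. For $a,b\in A$ and
$U\subseteq A$ put
\begin{gather*}
a\times b:=\bigwedge_{c}\bigl((a\to b\to c)\to c\bigr),\qquad
a+b:=\bigwedge_{c}\bigl((a\to c)\to(b\to c)\to c\bigr),\\
\mathsf E\,U:=\bigwedge_{c}\Bigl(\Bigl(\bigwedge_{a\in U}(a\to c)\Bigr)\to c\Bigr).
\end{gather*}
Let $\Pp_{\mathbb A}(I)$ be the poset reflection of $A^I$, preordered by
$\bigwedge_i(f(i)\to g(i))\in\Sigma$, with reindexing by composition. By \cite[Section~4]{Miq1},
$\Pp_{\mathbb A}$ is a tripos with the identity of $A$ as generic predicate. Its connectives are computed
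pointwise by $\bot,\times,+,\to$, and the adjoints $\forall_f$ and $\exists_f$ by applying $\bigwedge$ and
$\mathsf E$ to the values taken on each fibre of $f$. If $\mathbb A$ is classical, Peirce's law holds in
every $\Pp_{\mathbb A}(I)$, so $\Pp_{\mathbb A}$ is Boolean.

Let $j$ be the inclusion of $S=\{(a,U)\mid a\in U\}$ into $A\times\mathcal P(A)$. Frobenius gives
$\exists_jj^*\varphi=[S]\wedge\varphi$, and passing to right adjoints gives
$\forall_jj^*\varphi=[S]\to\varphi$. So the last two formulas of \eqref{ops} are the quantifications of
$\T(a)$ along the projection $S\to\mathcal P(A)$, and we may choose
\[
{\dand}:={\times},\qquad{\dimp}:={\to},\qquad\dall:={\textstyle\bigwedge},\qquad\dex:=\mathsf E .
\]
With this choice $\W$, $m$ and $e$ are exactly the universe and the two atomic truth functions of
\cite[Section~4]{MM}. The value $\|\varphi\|:\W^n\to A$ assigned there to a formula is built from $m$ and
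$e$ by $\bot,\times,+,\to,\bigwedge,\mathsf E$, so it is a code of the predicate that $\varphi$ denotes. In
particular a sentence $\varphi$ is valid if and only if $\|\varphi\|\in\Sigma$, and Proposition~\ref{model}
gives the following.

\begin{corollary}
If $\mathbb A$ is an implicative algebra with $|A|<\kappa$, then $\|\varphi\|\in\Sigma$ for every sentence
$\varphi$ provable in $\mathbf{IZF}$, and for every sentence provable in $\mathbf{ZF}$ if $\mathbb A$ is
classical.
\end{corollary}

Since the model is the same, the comparisons with forcing and realizability made in
\cite[Section~5]{MM} apply to it unchanged.

\section{Models of $\mathbf{(I)ZF}$ in the topos of a tripos}\label{s:topos}

A \emph{model} of $\mathbf{IZF}$ (or $\mathbf{ZF}$) in a topos is an object $M$ with a subobject of
$M\times M$ such that every theorem of the theory holds in the internal logic, when $\in$ is interpreted by
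this subobject and $=$ by the diagonal.

We recall from \cite{HJP} and \cite[Chapter~2]{vO} how the internal logic of the topos $\Set[\Pp]$ is
computed. An object is a set $X$ with a predicate ${\sim}\in\Pp(X\times X)$ which is symmetric and transitive
in the logic of $\Pp$. Suppose that $\sim$ is also reflexive. Then the subobjects of $(X,\sim)^n$ correspond to
the predicates in $\Pp(X^n)$ which respect $\sim$ in each variable. Under this correspondence the diagonal is
$\sim$, and the connectives and the quantifiers over $(X,\sim)$ are those of $\Pp$.

\begin{theorem}\label{main}
Let $\Pp$ be a $\Set$-based tripos with a generic predicate on a set $A$, and let $\kappa>|A|$ be strongly
inaccessible. Then $(\W,\eqW)$, with the subobject given by $\inW$, is a model of $\mathbf{IZF}$ in
$\Set[\Pp]$. It is a model of $\mathbf{ZF}$ if $\Pp$ or $\Set[\Pp]$ is Boolean.

In particular, for every implicative algebra $\mathbb A$ with $|A|<\kappa$, the topos
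$\Set[\Pp_{\mathbb A}]$ contains a model of $\mathbf{IZF}$, which is a model of $\mathbf{ZF}$ if $\mathbb A$ is
classical.
\end{theorem}

\begin{proof}
By Lemma~\ref{equality}, $\eqW$ is an equivalence relation and $\inW$ respects it. So $(\W,\eqW)$ is an
object, $\inW$ defines a subobject of its square, and a sentence of set theory holds of this structure in
$\Set[\Pp]$ if and only if it is valid in $\Pp$. Proposition~\ref{model} now gives $\mathbf{IZF}$, and
$\mathbf{ZF}$ if $\Pp$ is Boolean. If $\Set[\Pp]$ is Boolean, excluded middle holds in its internal logic, and
we again get $\mathbf{ZF}$. The last statement is the case $\Pp=\Pp_{\mathbb A}$.
\end{proof}

Since the truth values of a tripos form a set, we conclude:

\begin{corollary}
Assume that there are arbitrarily large strongly inaccessible cardinals. Then for every $\Set$-based tripos
$\Pp$ the topos $\Set[\Pp]$ contains a model of $\mathbf{IZF}$, and this is a model of $\mathbf{ZF}$ if the
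topos is Boolean.
\end{corollary}

\end{document}
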